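\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\CC}{\mathcal{C}^n}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Minkowski problems for the Ornstein--Uhlenbeck operator]
{On the Minkowski problems for the Gaussian torsional rigidity and principal frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 35J96, 35R35, 49Q10.}
\keywords{Minkowski problem, Gaussian torsional rigidity, Gaussian principal frequency, Ornstein--Uhlenbeck operator, Monge--Amp\`ere equation.}

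\begin{abstract}
Necessary and sufficient conditions for existence are obtained in the Minkowski problems for the torsional rigidity and the first Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator. No symmetry, smallness or normalization is required. The solution is unique in the case of the eigenvalue, and in both cases smooth positive data give smooth solutions.
\end{abstract}

\maketitle

\section{\bf Introduction}

The surface area measure is the first variation of the volume of a convex body, and the Minkowski problem consists in recovering the body from this measure. It was solved by Minkowski, Aleksandrov, and Fenchel and Jessen. Its regularity theory, to which Cheng and Yau \cite{CY} and Caffarelli \cite{C1,C2} made decisive contributions, developed together with that of the Monge--Amp\`ere equation. We refer to \cite{Sch,HYZ} for the history.

Jerison \cite{J1,J2,J3} carried the problem over to measures that come from boundary value problems, treating harmonic measure, capacity and the first Dirichlet eigenvalue. Torsional rigidity was treated by Colesanti and Fimiani \cite{CF}, and $p$-capacity in \cite{CNS}. The Euclidean results closest to ours are the following.

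\begin{thmA}[\cite{J3,CF,Co}]
Let $\mu$ be a finite Borel measure on $\Sp$ with centroid at the origin that is not concentrated on a great subsphere. Then $\mu$ is the first variation measure of the torsional rigidity at a convex body, which is unique up to translation. The same is true for the first Dirichlet eigenvalue of the Laplacian.
\end{thmA}

In another direction, Huang, Xi and Zhao \cite{HXZ} replaced the volume by the Gaussian volume. Here a Lagrange multiplier cannot be removed by a dilation, so that constrained variational arguments determine the measure only up to an unknown factor. They removed this factor for even measures by degree theory. Evenness was later dropped in \cite{FLX}, and $L_p$ versions were obtained in \cite{Liu,FHX}.

\begin{thmB}[\cite{HXZ,FLX}]
A Borel measure on $\Sp$ of total mass less than $1/\sqrt{2\pi}$ that is not concentrated on a closed hemisphere is the Gaussian surface area measure of a convex body.
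\end{thmB}

Some bound on the mass is necessary in Theorem B, by a result of Ball \cite{Ba}.

The Gaussian counterparts of the two functionals in Theorem A have been studied since Ehrhard \cite{E}. Their isoperimetric and Brunn--Minkowski theory has recently received much attention; see \cite{Liv,HL,CFLS,CQS,MS,NS}. For the corresponding Minkowski problems, however, we know of no existence result, even for symmetric data or up to a factor. In this paper we settle the existence question for both functionals, the uniqueness question for the eigenvalue, and the regularity for positive data.

Let $n\geq2$, let $G(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$ and $d\gamma_n=G\,dx$, and let
\[
\LL u=\Delta u-\langle x,Du\rangle
\]
be the Ornstein--Uhlenbeck operator. Denote by $\CC$ the set of closed convex sets $K\neq\R^n$ with non-empty interior, equipped with the metric $\gamma_n(K\triangle L)$. Its bounded members are the convex bodies. They need not contain the origin. The Gaussian torsional rigidity and the Gaussian principal frequency of $K\in\CC$ are
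\[
T(K)=\max_{v}\int_K\big(2v-|Dv|^2\big)\,d\gamma_n,\qquad
\lambda(K)=\min_{v\neq0}\frac{\int_K|Dv|^2\,d\gamma_n}{\int_Kv^2\,d\gamma_n},
\]
where $v$ runs over the Gaussian Sobolev functions vanishing outside $K$. The letter $F$ will stand for either $T$ or $\lambda$, and $u=u_K$ for the positive extremal function, normalized by $\int u^2d\gamma_n=1$ if $F=\lambda$. Thus
\begin{equation}\label{pde}
-\LL u=g\ \text{ in }\inte K,\qquad u=0\ \text{ on }\partial K,\qquad
g=\begin{cases}1,&F=T,\\ \lambda(K)u,&F=\lambda.\end{cases}
\end{equation}
With $\nu_K$ the Gauss map, define for Borel sets $\eta\subset\Sp$
\begin{equation}\label{def}
\mu_F(K,\eta)=\int_{\nu_K^{-1}(\eta)}|Du|^2G\,d\HH .
\end{equation}
We show in Theorem \ref{had} that $\mu_T(K,\cdot)$ and $-\mu_\lambda(K,\cdot)$ are the first variations of $T$ and $\lambda$ at every convex body $K$.

\medskip
\noindent{\bf The Minkowski problem for $F$.} Which finite Borel measures $\mu$ on $\Sp$ satisfy $\mu=\mu_F(K,\cdot)$ for a convex body $K$, or more generally for some $K\in\CC$? Does $\mu$ determine $K$?
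\medskip

If $\mu$ has a density $f$, this is the following non-local Monge--Amp\`ere equation for the support function $h=h_K$, where $\nabla^2$ is the Hessian on $\Sp$:
\begin{equation}\label{ma}
G(Dh)\,|Du_K(Dh)|^2\det(\nabla^2h+hI)=f.
\end{equation}

Our first result concerns the torsional rigidity. It involves neither the centroid condition of Theorem A nor the mass bound of Theorem B.

\begin{theorem}\label{main1}
For every non-zero finite Borel measure $\mu$ on $\Sp$, the set of $K\in\CC$ with
\[
\mu_T(K,\cdot)=\mu
\]
is non-empty and compact. Such a $K$ is a convex body if and only if $\mu$ is not concentrated on a closed hemisphere.
\end{theorem}

The functional $T$ is not homogeneous, and it is neither log-concave nor convex under Minkowski addition \cite{MS,NS}. We therefore argue topologically. As in \cite{HXZ,FHX}, an inequality between the mass of the measure and the Gaussian volume keeps solutions away from a level set of $\gamma_n$. We use two such level sets, one near $0$ and one near $1$, and apply Brouwer's theorem to the polytopes between them. This requires no uniqueness result for a reference equation.

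For the principal frequency we also have uniqueness.

\begin{theorem}\label{main2}
The map $K\mapsto\mu_\lambda(K,\cdot)$ is a homeomorphism from $\CC$ onto the set of non-zero finite Borel measures on $\Sp$ with the weak topology. The convex bodies correspond exactly to the measures that are not concentrated on a closed hemisphere.
\end{theorem}

Uniqueness rests on the strict form of the Brunn--Minkowski inequality for $\lambda$, which we need for arbitrary, possibly unbounded, convex sets. No such inequality is available for $T$, and we do not decide whether the solution in Theorem \ref{main1} is unique.

Our last result is the regularity of solutions.

\begin{theorem}\label{main3}
Let $F=T$ or $F=\lambda$, and let $K\in\CC$ satisfy $d\mu_F(K,\cdot)=f\,d\HH$, where $f$ is bounded between two positive constants. Then $K$ is a strictly convex body and $\partial K$ is $C^{1,\beta}$ for some $\beta>0$. If in addition $f\in C^{k,\alpha}(\Sp)$ with $k\geq0$ and $0<\alpha<1$, then $\partial K$ is $C^{k+2,\alpha}$ and has positive Gauss curvature.
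\end{theorem}

Consequently \eqref{ma} has a smooth convex solution for every smooth positive $f$, and exactly one if $F=\lambda$. The proof follows Jerison's strategy \cite{J1,J2} of verifying a doubling condition that makes Caffarelli's theory \cite{C1,C3} applicable. We obtain this condition by comparing $u$ with its own dilates.

Section 2 contains notation and known results. The basic estimates and the variational formulas are proved in Section 3, and Theorem \ref{main3} in Section 4. Theorems \ref{main1} and \ref{main2} are proved in Sections 5 and 6, respectively.

\section{\bf Preliminaries}

Our general references are \cite{Sch} for convexity and \cite{GT} for elliptic equations. We write $B(x,r)$ for a closed ball, $B=B(0,1)$, $|\mu|$ for the total mass of $\mu$, and $\Phi$ for the standard normal distribution function.

\subsection{Convex sets}
The support function of $K\in\CC$ is $h_K(v)=\sup_{x\in K}\langle x,v\rangle$, which may be $+\infty$. Comparison with half-spaces gives
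\begin{equation}\label{half}
h_K(v)\geq\Phi^{-1}(\gamma_n(K))\qquad\text{for all }v\in\Sp .
\end{equation}
For $0<\delta<\frac12$ put $\CC_\delta=\{K\in\CC:\delta\leq\gamma_n(K)\leq1-\delta\}$. If $K\in\CC_\delta$, the volume of $K\cap RB$ is bounded below for a suitable $R=R(n,\delta)$, so $K\cap RB$ contains a ball of radius $r(n,\delta)>0$. Blaschke's selection theorem and a diagonal argument then show that $\CC_\delta$ is compact. They also show that $K_j\to K$ in $\CC$ if and only if $K_j\cap RB\to K\cap RB$ in the Hausdorff metric for all large $R$.

Suppose that $B(z,r)\subset K$. Let $\rho:\Sp\to[r,\infty]$ be the radial function of $K$ with respect to $z$. Where $\rho$ is finite, set $x(\theta)=z+\rho(\theta)\theta$ and $\nu(\theta)=\nu_K(x(\theta))$, the latter being defined almost everywhere. In this parametrization of $\partial K$,
\begin{equation}\label{rad}
d\HH=\frac{\rho^{n-1}}{\langle\theta,\nu\rangle}\,d\theta,\qquad \langle\theta,\nu\rangle\geq\frac r\rho .
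\end{equation}
The Wulff shape of $h\in C(\Sp)$ is $[h]=\{x:\langle x,v\rangle\leq h(v)\text{ for all }v\in\Sp\}$.

\begin{lemma}[\cite{HLYZ,HXZ}]\label{wulff}
Let $K$ be a convex body, $f\in C(\Sp)$, and let $\rho_t$ be the radial function of $[h_K+tf]$ with respect to $z\in\inte K$. Then $|\rho_t-\rho|\leq C|t|$ for small $|t|$, and $(\rho_t-\rho)/t\to f(\nu)/\langle\theta,\nu\rangle$ almost everywhere as $t\to0$.
\end{lemma}

\subsection{The Dirichlet problem}
Let $\|\cdot\|$ be the norm of $L^2(\gamma_n)$, and let $H_0^1(K)$ be the space of $v\in W^{1,2}(\gamma_n)$ vanishing almost everywhere outside $K$. By cutting off, contracting towards an interior point and mollifying, one sees that $C_c^\infty(\inte K)$ is dense in $H^1_0(K)$. Put $V(x)=\frac14|x|^2-\frac n2$. For $w=\sqrt G\,v$ we have
\begin{equation}\label{schr}
-\Delta w+Vw=-\sqrt G\,\LL v,\qquad \int\big(|Dw|^2+Vw^2\big)\,dx=\|Dv\|^2 .
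\end{equation}
In particular,
\begin{equation}\label{mom}
\big\||x|v\big\|^2\leq4\|Dv\|^2+2n\|v\|^2,
\end{equation}
so $W^{1,2}(\gamma_n)$ embeds compactly in $L^2(\gamma_n)$. For $\|v\|=1$, Gross' inequality \cite{Gs} reads $\int v^2\log v^2d\gamma_n\leq2\|Dv\|^2$. Together with Jensen's inequality it gives
\begin{equation}\label{fk}
\lambda(K)\geq\frac12\log\frac1{\gamma_n(K)}>0 .
\end{equation}
Hence, for both functionals and all $K\in\CC$, the function $u$ exists and is unique. It is smooth and positive in $\inte K$, and it is continuous on $K$ by \cite[Theorem 8.27]{GT}. We extend $u$ and $g$ by zero.

\begin{lemma}[{\cite[Sections 3.1--3.2]{Gr}}]\label{kad}
Let $\Omega$ be a bounded convex domain, $w\in W_0^{1,2}(\Omega)$ and $\Delta w\in L^2(\Omega)$. Then $w\in W^{2,2}(\Omega)$ and $\|D^2w\|_{L^2(\Omega)}\leq\|\Delta w\|_{L^2(\Omega)}$.
\end{lemma}

In this situation $Dw$ has a trace in $L^2(\partial\Omega)$, which is its limit along almost every ray from a fixed interior point. If $w\geq0$, the trace equals $-|Dw|\nu$. The divergence theorem applied to $|Dw|Dw$ then gives
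\begin{equation}\label{trace}
\int_{\partial\Omega}|Dw|^2d\HH\leq\int_\Omega|Dw|\big(|\Delta w|+|D^2w|\big)dx\leq2\|Dw\|_{L^2(\Omega)}\|\Delta w\|_{L^2(\Omega)} .
\end{equation}
After multiplication by a cut-off function, Lemma \ref{kad} applies to $u$. In \eqref{def}, $Du$ means the trace.

\begin{lemma}[{\cite[Theorem 1.7]{CFLS}}]\label{logc}
If $F=\lambda$ and $K$ is a convex body, then $u$ is log-concave.
\end{lemma}

\subsection{The Monge--Amp\`ere measure}
For a convex function $\varphi$ on a domain in $\R^m$, let $\mathcal M_\varphi(A)$ be the Lebesgue measure of $\partial\varphi(A)$. We use Aleksandrov's estimate \cite[Theorem 1.4.2]{Gu} and Caffarelli's interior regularity theorem \cite{C2}.

\begin{lemma}\label{alex}
{\rm(i)} If $\varphi$ is convex and continuous on a convex body $Z\subset\R^m$ and vanishes on $\partial Z$, then for $y\in Z$,
\[
|\varphi(y)|^m\leq C_m(\operatorname{diam}Z)^{m-1}\operatorname{dist}(y,\partial Z)\,\mathcal M_\varphi(\inte Z).
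\]
{\rm(ii)} If $\varphi$ is strictly convex and $\mathcal M_\varphi$ has a positive $C^{\alpha}$ density, $0<\alpha<1$, then $\varphi$ is locally $C^{2,\alpha}$.
\end{lemma}

\section{\bf Continuity and variational formulas}

In this section $F$ is either functional. We begin with an estimate whose constants do not depend on the shape of $K$. Put
\[
N(K)=\begin{cases}\gamma_n(K)^{1/4}\big(1+\lambda(K)^{-1}\big),&F=T,\\ (1+\lambda(K))^3,&F=\lambda.\end{cases}
\]
On $\CC_\delta$, the eigenvalue is bounded below by \eqref{fk} and bounded above by comparison with an inscribed ball. Hence $N$ is bounded on $\CC_\delta$.

\begin{lemma}\label{est}
For $K\in\CC$ and $R\geq1$,
\begin{gather}
\int_{\partial K}(1+|x|^2)|Du|^2G\,d\HH\leq C(n)N(K)^2,\label{tail}\\
\int_{K\cap RB}|D^2u|^2dx\leq C(n,R)N(K)^2.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega=(1+|x|^2)^{1/2}$. Let $\eta_R(x)=\eta(x/R)$, where $0\leq\eta\leq1$ is smooth, equals $1$ on $B$ and vanishes outside $2B$. Testing \eqref{pde} with $\zeta^2u$, where $\zeta=\omega^k\eta_R$, we get
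\[
\|D(\zeta u)\|^2=\int\zeta^2ug\,d\gamma_n+\|uD\zeta\|^2 .
\]
Apply \eqref{mom} to $\zeta u$ and let $R\to\infty$. This yields
\begin{equation}\label{rec}
\|\omega^kDu\|+\|\omega^{k+1}u\|\leq C\big(\|\omega^ku\|+\|\omega^kg\|\big),\qquad k=0,1,2 .
\end{equation}
If $F=T$, then $\|\omega^2g\|\leq C\gamma_n(K)^{1/4}$ by H\"older's inequality, and
\[
\lambda(K)\|u\|^2\leq\|Du\|^2=\int u\,d\gamma_n\leq\gamma_n(K)^{1/2}\|u\|.
\]
If $F=\lambda$, then $\|u\|=1$ and the right side of \eqref{rec} is $C(1+\lambda(K))\|\omega^ku\|$. In both cases, iteration of \eqref{rec} gives
\[
\|\omega^3u\|+\|\omega^2Du\|+\|\omega g\|\leq CN(K).
\]
Now let $w=\omega\eta_R\sqrt G\,u$ on $\Omega=\inte(K\cap3RB)$, with $R$ so large that $\Omega\neq\emptyset$. Since $\Delta u=\langle x,Du\rangle-g$,
\[
|Dw|+|\Delta w|\leq C\sqrt G\,\big(\omega^3u+\omega^2|Du|+\omega g\big)
\]
with $C=C(n)$. Letting $R\to\infty$ in \eqref{trace} proves \eqref{tail}. Lemma \ref{kad} gives \eqref{h2}, because $\omega\sqrt G$ is smooth and positive.
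\end{proof}

Integrating \eqref{pde} against $\eta_R$ and letting $R\to\infty$, we also obtain
\begin{equation}\label{flux}
\int_{\partial K}|Du|\,G\,d\HH=\int_Kg\,d\gamma_n>0 .
\end{equation}
The next lemma gives the necessary conditions in Theorems \ref{main1} and \ref{main2}.

\begin{lemma}\label{nec}
For $K\in\CC$, the measure $\mu_F(K,\cdot)$ is finite and non-zero. It is concentrated on a closed hemisphere if and only if $K$ is unbounded.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{tail} and \eqref{flux}. If $K$ is unbounded, it contains a ray with some direction $e$, and all its outer normals lie in $\{v:\langle v,e\rangle\leq0\}$.

Suppose that $K$ is bounded and that $\mu_F(K,\cdot)$ is concentrated on such a hemisphere. Then the trace $-|Du|\langle\nu,e\rangle$ of $\partial_eu$ is non-negative, so the negative part $v$ of $\partial_eu$ belongs to $H_0^1(K)$. Differentiation of \eqref{pde} gives $-\LL\partial_eu=(\sigma-1)\partial_eu$, where $\sigma=0$ if $F=T$ and $\sigma=\lambda(K)$ if $F=\lambda$. Hence $\|Dv\|^2=(\sigma-1)\|v\|^2$. As $\sigma-1<\lambda(K)$, we get $v=0$. Thus $u$ is non-decreasing in the direction $e$. This is impossible, since $u$ is positive inside $K$ and zero on $\partial K$.
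\end{proof}

\begin{lemma}\label{cont}
If $K_j\to K$ in $\CC$, then $F(K_j)\to F(K)$ and $\mu_F(K_j,\cdot)\to\mu_F(K,\cdot)$ weakly. Moreover $u_j=u_{K_j}$ tends to $u$ in $L^2(\gamma_n)$ and in $C^1_{\rm loc}(\inte K)$.
\end{lemma}

\begin{proof}
All the sets lie in one $\CC_\delta$, so $(u_j)$ is bounded in $W^{1,2}(\gamma_n)$. Let $v$ be a weak limit of a subsequence. The subsequence converges in $L^2(\gamma_n)$, and $0\leq v\in H_0^1(K)$. Each function in $C_c^\infty(\inte K)$ belongs to $H_0^1(K_j)$ for large $j$. If $F=T$, it follows that $-\LL v=1$. If $F=\lambda$, it follows that $\limsup\lambda(K_j)\leq\lambda(K)$, whence $\|v\|=1$ and $\|Dv\|^2\leq\lambda(K)$. In both cases $v=u$ and $F(K_j)\to F(K)$. Interior estimates give the convergence in $C^1_{\rm loc}$.

Choose a ball $B(z,r)$ contained in $K$ and in $K_j$ for large $j$, and use the notation $\rho_j,x_j,\nu_j$ of Section 2 for $K_j$. Fix a large $R$ and let $U=\{\theta:\rho(\theta)\leq R\}$. Since $1/\rho_j\to1/\rho$ uniformly, $\rho_j\to\rho$ uniformly on $U$, and $\rho_j\geq R/2$ outside $U$ for large $j$. Also $\nu_j\to\nu$ almost everywhere on $U$, because any limit of $\nu_j(\theta)$ is an outer normal of $K$ at $x(\theta)$.

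Put $p_j(\theta)=Du_j(x_j(\theta))$ and $p(\theta)=Du(x(\theta))$. Integrate $D^2u_j$ along rays and use the Cauchy--Schwarz inequality and \eqref{h2}. For $0<\eps<\frac12$ and large $j$, this gives
\begin{equation}\label{ray}
\int_U\ \sup_{1-\eps\leq s<1}\big|Du_j(z+s\rho_j(\theta)\theta)-p_j(\theta)\big|^2d\theta\leq C\eps
\end{equation}
with $C$ independent of $j$ and $\eps$. The same holds for $u$. At $s=1-\eps$ the gradients converge uniformly on $U$. Therefore
\begin{equation}\label{l2}
p_j\to p\quad\text{in }L^2(U).
\end{equation}
Let $f\in C(\Sp)$. By \eqref{rad} and \eqref{l2}, the integral of $f(\nu_{K_j})|Du_j|^2G$ over $x_j(U)$ converges to the corresponding integral for $K$. By \eqref{tail}, the rest of each boundary contributes $O(R^{-2})$, uniformly for large $j$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{theorem}\label{had}
Let $K$ be a convex body, $f\in C(\Sp)$ and $K_t=[h_K+tf]$. Then
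\[
\frac{d}{dt}T(K_t)\Big|_{t=0}=\int_{\Sp}f\,d\mu_T(K,\cdot),\qquad
\frac{d}{dt}\lambda(K_t)\Big|_{t=0}=-\int_{\Sp}f\,d\mu_\lambda(K,\cdot).
\]
\end{theorem}

\begin{proof}
Since $f$ may be replaced by $-f$, it suffices to let $t\downarrow0$. Fix $a\geq\max|f|$ and put $K_t'=[h_K+ta]\supset K_t$. Quantities belonging to $K_t$ carry the index $t$, and those belonging to $K'_t$ carry a prime as well. Green's formula on $K_t$ gives
\begin{equation}\label{green}
I_t:=\int_{\partial K_t}u_t'\,|Du_t|\,G\,d\HH=\int_{K_t}(u_t'g_t-u_tg_t')\,d\gamma_n .
\end{equation}
We use \eqref{ray} and \eqref{l2} with $U=\Sp$. Together with Lemma \ref{wulff} and $p=-|p|\nu$, they show that
\[
\frac{u_t'(x_t(\theta))}t=-\frac1t\int_{\rho_t(\theta)}^{\rho_t'(\theta)}\langle Du_t'(z+s\theta),\theta\rangle\,ds\longrightarrow|p|\,\big(a-f(\nu)\big)\quad\text{in }L^2(\Sp),
\]
and also that $\int_{K_t'\setminus K_t}u_t'\,d\gamma_n=O(t^2)$. Hence $I_t/t\to\int(a-f)\,d\mu_F(K,\cdot)$.

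If $F=T$, the right side of \eqref{green} is $T(K_t')-T(K_t)+O(t^2)$. If $F=\lambda$, it is $(\lambda(K_t)-\lambda(K_t'))\int u_tu_t'\,d\gamma_n$, and the last integral tends to $1$. Now carry out the same computation with $0$ in place of $f$, keeping $a$, and subtract.
\end{proof}

\section{\bf Regularity}

Let $K$ and $f$ be as in Theorem \ref{main3}. By Lemma \ref{nec}, $K$ is a convex body. The difficulty is that $|Du|$ is not known to be bounded below on $\partial K$. In this section, the positive constants $c,C$ may depend on $K$ and on the bounds for $f$.

Put $w=\sqrt G\,u$. Then $|Dw|^2=|Du|^2G$ on $\partial K$, and by \eqref{schr}
\[
-\Delta w=bw+q,\qquad |b|\leq A\quad\text{in }K,
\]
for a constant $A$. Here $q=\sqrt G\geq c$ if $F=T$, and $q=0$ if $F=\lambda$.

\begin{lemma}\label{mid}
There is $c_0>0$ such that $w\big(\frac{x+y}2\big)\geq c_0w(x)$ for all $x,y\in K$.
\end{lemma}

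\begin{proof}
The function $w_y(x)=w(\frac{x+y}2)$ is non-negative on $K$, and $(-\Delta+A)w_y\geq\frac14\min_Kq$. If $F=T$, the claim follows from the maximum principle, since $(-\Delta+A)w\leq C$.

Let $F=\lambda$, and let $x_0$ be a maximum point of $w$. By Lemma \ref{logc}, $w$ is log-concave, so $\langle x_0-x,D\log w(x)\rangle\geq\log(w(x_0)/w(x))$. Therefore $\tilde w=we^{-|x-x_0|^2}$ satisfies
\[
\frac{\Delta\tilde w}{\tilde w}\geq-A-2n+4\log\frac{w(x_0)}{w}.
\]
Thus $(-\Delta+A)\tilde w\leq0$ in $\{0<w<\delta\}$ for a small $\delta>0$. If $w(x)\geq\delta$, then $\frac{x+y}2$ lies in a fixed compact subset of $\inte K$, so $w_y(x)\geq c\tilde w(x)$ with $c$ independent of $y$. The maximum principle extends this inequality to $\{w<\delta\}$.
\end{proof}

Iterating Lemma \ref{mid}, we get
\begin{equation}\label{iter}
w\big((1-2^{-k})y+2^{-k}x\big)\geq c_0^k\,w(x),\qquad x,y\in K,\ k\geq1 .
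\end{equation}
For $\xi\in\partial K$ and $t>0$, let $M(\xi,t)$ be the maximum of $w$ on $K\cap B(\xi,t)$. Taking $y=\xi$ in Lemma \ref{mid} gives
\begin{equation}\label{dbl}
M(\xi,t/2)\geq c_0M(\xi,t).
\end{equation}

\begin{lemma}\label{grad}
There is $t_0\in(0,1]$ such that for $0<t\leq t_0$,
\begin{align}
|Dw(\xi)|&\leq Ct^{-1}M(\xi,t)&&\text{for almost all }\xi\in\partial K,\label{up}\\
\int_{\partial K\cap B(\xi,t)}|Dw|\,d\HH&\geq c\,t^{n-2}M(\xi,t)&&\text{for all }\xi\in\partial K.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Write $M=M(\xi,t)$, and let $\nu$ be an outer unit normal at $\xi$. By convexity, $K\cap B(\xi,t)$ contains a ball $B(x_1,ct)$. If $F=T$, comparison with a small fixed multiple of $c^2t^2-|x-x_1|^2$ shows that $M$ is at least a constant times $t^2$. So in both cases $-\Delta w\leq CM/t^2$ in $K\cap B(\xi,t)$. With $s=\langle\xi-x,\nu\rangle\in[0,t]$ and a large constant $C_1$, the maximum principle gives
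\[
w(x)\leq Mt^{-2}\big(|x-\xi|^2+C_1(ts-s^2)\big)\leq CMt^{-1}|x-\xi|\quad\text{in }K\cap B(\xi,t).
\]
Differentiating along rays from an interior point, and using \eqref{rad}, we obtain \eqref{up}.

For \eqref{low}, put
\[
\sigma(x)=4t^{-2}\big|x-\xi-\tfrac t4\nu\big|^2,\qquad \eta=(1-\sigma)_+^k,\qquad k=2n+3 .
\]
Then $\eta\leq1$ is supported in $B(\xi,t)$, and $\eta\geq c$ on $B(\xi,t/8)$. On $K$ we have $\sigma\geq\frac14$, and hence
\[
\Delta\eta=8kt^{-2}(1-\sigma)_+^{k-2}\big(2(k-1)\sigma-n(1-\sigma)\big)\geq8kt^{-2}\eta .
\]
Since $-\Delta w\geq-Aw$, Green's formula gives, for small $t_0$,
\[
\int_{\partial K}\eta|Dw|\,d\HH=\int_K(w\Delta\eta-\eta\Delta w)\,dx\geq c\,t^{-2}\int_{K\cap B(\xi,t/8)}w\,dx .
\]
Choose $x^*\in K\cap B(\xi,t)$ with $w(x^*)=M$. The points $\frac{15}{16}y+\frac1{16}x^*$ with $y\in K\cap B(\xi,t/16)$ form a subset of $K\cap B(\xi,t/8)$ of volume at least $ct^n$. On this subset $w\geq c_0^4M$, by \eqref{iter}. This proves \eqref{low}.
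\end{proof}

Fix $\xi_0\in\partial K$ and let $m=n-1$. Choose Cartesian coordinates centered at $\xi_0$ whose last axis points to an interior point of $K$. Near $\xi_0$, the boundary is the graph of a convex Lipschitz function $\varphi$, defined in a neighborhood of a closed ball $Q\subset\R^m$ centered at $0$. Write $X(y)=(y,\varphi(y))$. After decreasing $t_0$, the set $\partial K\cap B(X(y),t_0)$ lies in this graph for all $y\in Q$.

The directions that are normal to $K$ at more than one point form an $\HH$-null set, and hence a $\mu_F(K,\cdot)$-null set. So for every Borel set $S\subset\partial K$, with spherical image $\nu_K(S)$,
\begin{equation}\label{weak}
\int_S|Dw|^2\,d\HH=\int_{\nu_K(S)}f\,d\HH .
\end{equation}
In particular,
\begin{equation}\label{comp}
c\,|Dw(X(y))|^2dy\leq d\mathcal M_\varphi\leq C\,|Dw(X(y))|^2dy\quad\text{on }Q .
\end{equation}

By a \emph{section of height $t$} we mean a set $Z=\{y\in Q:\varphi(y)\leq\ell(y)\}$, with $\ell$ affine, such that $Z\subset\inte Q$ and $t=\max_Z(\ell-\varphi)\in(0,t_0]$.

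\begin{lemma}\label{sec}
There is $\kappa\in(0,\frac13]$ with the following property. If $Z$ is a section of height $t$, $y,y'\in Z$ and $\ell(y)-\varphi(y)\geq t/2$, then $y+\kappa(y-y')\in Z$.
\end{lemma}

\begin{proof}
Let $E$ be the John ellipsoid of $Z$, and let $sE$ denote its dilate by $s$ about its center. Then $E\subset Z\subset mE$. We first show that
\begin{equation}\label{doubling}
\mathcal M_\varphi(Z)\leq C\mathcal M_\varphi(\tfrac12E).
\end{equation}
Let $M^*$ be the maximum of $w$ over the points of $K$ within distance $t$ of $X(Z)$. It is attained at some $x^*\in B(X(y^*),t)$ with $y^*\in Z$. By \eqref{up} and \eqref{comp},
\begin{equation}\label{d1}
\mathcal M_\varphi(Z)\leq C|E|\,(M^*/t)^2 .
\end{equation}

Fix $\eps=2^{-k}\leq\frac1{2(m+1)}$. Each $y\in\frac12E$ can be written as $y=(1-\eps)\bar y+\eps y^*$ with $\bar y\in E$. Since $0\leq\ell-\varphi\leq t$ on $Z$, the point $(1-\eps)X(\bar y)+\eps x^*$ is within distance $2t$ of $X(y)$. Hence $M(X(y),2t)\geq cM^*$, by \eqref{iter}.

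The slope of $\ell$ is a subgradient of $\varphi$, so $\ell-\varphi$ is uniformly Lipschitz and $Z$ contains a ball of radius $ct$. Therefore there is a constant $c_1\in(0,1)$ such that the ball of radius $r=c_1t$ about any $y\in\frac14E$ lies in $\frac12E$. For such $y$, \eqref{dbl} gives $M(X(y),r)\geq cM^*$. Then \eqref{low}, \eqref{comp} and the Cauchy--Schwarz inequality yield
\[
\mathcal M_\varphi\big(\{y':|y'-y|\leq r\}\big)\geq c\,r^m(M^*/t)^2 .
\]
Integrating over $y\in\frac14E$, we find $\mathcal M_\varphi(\frac12E)\geq c|E|(M^*/t)^2$. With \eqref{d1}, this proves \eqref{doubling}.

Both \eqref{doubling} and the assertion of the lemma are invariant under affine changes of $y$. So assume that $E$ is the unit ball. The subgradients of $\varphi-\ell$ on $\frac12E$ then have length at most $2t$, and \eqref{doubling} gives $\mathcal M_\varphi(Z)\leq Ct^m$. By Lemma \ref{alex}(i), a point at which $\ell-\varphi\geq t/2$ has distance at least $c$ from $\partial Z$. Since $\operatorname{diam}Z\leq2m$, the lemma follows.
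\end{proof}

The first two steps below are the arguments of Caffarelli \cite{C1,C3} and of Forzani and Maldonado \cite{FM}. We include them because they are short.

\begin{proof}[Proof of Theorem \ref{main3}]
{\bf Step 1.} We show that $K$ is strictly convex. Otherwise some supporting hyperplane meets $K$ in more than one point. Take for $\xi_0$ an exposed point of this face, and write the hyperplane as the graph of $\ell_0$. Then $Y=\{y\in Q:\varphi(y)=\ell_0(y)\}$ contains a segment starting at $0$, and there is a linear function $a$ that is negative on $Y\setminus\{0\}$. Choose $y'\in Y\setminus\{0\}$ so close to $0$ that, with $\delta=-a(y')$, we have $Y\cap\{a\geq-\delta\}\subset\inte Q$.

As $\eps\downarrow0$, the compact sets $Z_\eps=\{y\in Q:\varphi\leq\ell_0+\eps(a+\delta)\}$ decrease to $Y\cap\{a\geq-\delta\}$. Hence $\max_{Z_\eps}a\to0$. For small $\eps$, the set $Z_\eps$ is therefore a section of height at most $2\eps\delta$, and it contains $y'$. Lemma \ref{sec} with $y=0$ gives $-\kappa y'\in Z_\eps$. But $a(-\kappa y')=\kappa\delta>0$, a contradiction.

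{\bf Step 2.} We show that $\partial K$ is $C^{1,\beta}$. Let $\xi_0$ now be arbitrary. Let $y\neq y'$ be close to $0$, let $p\in\partial\varphi(y)$ and $p'\in\partial\varphi(y')$, and put
\[
s=\varphi(y')-\varphi(y)-\langle p,y'-y\rangle,\qquad s'=\varphi(y)-\varphi(y')-\langle p',y-y'\rangle .
\]
Let $\ell$ be the supporting function at $y'$ with slope $p'$, raised by $2s'$. By strict convexity and compactness, $\{\varphi\leq\ell\}$ is a section of height $2s'$ whenever $y,y'$ lie in a small fixed neighborhood of $0$. Since $\ell(y)-\varphi(y)=s'$, it contains $y+\kappa(y-y')$. The subgradient inequality at $y$ then gives
\[
\kappa\langle p'-p,y'-y\rangle\leq s' .
\]
As $s+s'=\langle p'-p,y'-y\rangle$, it follows that $s\leq(1-\kappa)\langle p'-p,y'-y\rangle$.

For a unit vector $e$, the function $\psi(r)=\varphi(y+re)-\varphi(y)-r\langle p,e\rangle$ thus satisfies $\psi(r)\leq(1-\kappa)r\psi'(r)$ for almost all $r$ in a fixed interval $(0,r_0)$. Hence $0\leq\psi(r)\leq Cr^{1+\beta}$ with $\beta=\kappa/(1-\kappa)$, uniformly in $e$, $p$ and $y$ near $0$. So $\varphi$ is $C^{1,\beta}$ near $0$, and finitely many such neighborhoods cover $\partial K$.

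{\bf Step 3.} Let $f\in C^{k,\alpha}$. By \cite[Theorem 8.34]{GT}, $w\in C^{1,\beta}(K)$. The Hopf lemma holds in $C^{1,\beta}$ domains (see \cite{AN}), and $\LL u\leq0$, so $|Dw|>0$ on $\partial K$. Now \eqref{weak} says that, in the sense of Aleksandrov,
\[
\det D^2\varphi=(1+|D\varphi|^2)^{\frac{n+1}2}\,\frac{|Dw(X)|^2}{f(\nu_K(X))}.
\]
The right side is positive and H\"older continuous. By Lemma \ref{alex}(ii), $\partial K$ is $C^{2,\beta'}$ for some $\beta'>0$ and has positive Gauss curvature. Then $\nu_K$ and $Dw$ are Lipschitz on $\partial K$, so the right side is $C^\alpha$ and $\partial K$ is $C^{2,\alpha}$.

Finally, suppose that $\partial K$ is $C^{j+1,\alpha}$ with $1\leq j\leq k$. Then $w\in C^{j+1,\alpha}(K)$, the right side is $C^{j,\alpha}$, and Schauder theory shows that $\partial K$ is $C^{j+2,\alpha}$. Induction completes the proof.
\end{proof}

\section{\bf Existence of solutions for the torsional rigidity}

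We first prove an existence criterion that applies to both functionals. Consider the following property.

\medskip
\noindent{\bf (P)} Uniformly for $K\in\CC$, the mass $|\mu_F(K,\cdot)|$ tends to $0$ as $\gamma_n(K)$ tends to one endpoint of $(0,1)$, and to $\infty$ as $\gamma_n(K)$ tends to the other.
\medskip

\begin{lemma}\label{disc}
Suppose that $F$ has property {\rm(P)}. Let $v_1,\dots,v_d\in\Sp$ be distinct and not contained in a closed hemisphere, and let $a_1,\dots,a_d>0$. Then there is a polytope $P$ with $\mu_F(P,\cdot)=\sum_ia_i\delta_{v_i}$.
\end{lemma}

\begin{proof}
By (P), there are $\delta\in(0,\frac12)$ and a sign $\sigma\in\{1,-1\}$ such that
\begin{equation}\label{bar}
\sigma\Big(|\mu_F(K,\cdot)|-\sum_ia_i\Big)\quad
\begin{cases}>0&\text{if }\gamma_n(K)=\delta,\\ <0&\text{if }\gamma_n(K)=1-\delta.\end{cases}
\end{equation}
For $\xi\in\R^d$, consider the Gaussian volume of the bounded polyhedron
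\[
\{x:\langle x,v_i\rangle\leq\xi_i+\tau,\ i=1,\dots,d\}.
\]
It is continuous in $(\xi,\tau)$. As a function of $\tau$, it has limits $0$ and $1$ and is strictly increasing where positive. So for $s\in(0,1)$ there is a unique $\tau=\tau(\xi,s)$ for which it equals $s$. The resulting polytope $P(\xi,s)$ depends continuously on $(\xi,s)$, and its measure is supported in $\{v_1,\dots,v_d\}$. By Lemma \ref{cont}, the functions
\[
\Psi_i(\xi,s)=\mu_F(P(\xi,s),\{v_i\})-a_i
\]
are continuous. We seek a common zero in
\[
\mathcal O=\Sigma\times[\delta,1-\delta],\qquad\Sigma=\Big\{\xi:\sum_i\xi_i=0,\ \xi_i\leq R\text{ for all }i\Big\},
\]
where $R>0$ is large. The set $\Sigma$ is a simplex.

Let $(\xi,s)\in\mathcal O$. Some $\xi_j$ is non-positive, so \eqref{half} gives $\tau\geq\xi_j+\tau\geq\Phi^{-1}(\delta)$. If $\xi_i=R$, the facet with normal $v_i$, if there is one, therefore lies in $\{|x|\geq R+\Phi^{-1}(\delta)\}$. Since $N$ is bounded on $\CC_\delta$, \eqref{tail} allows us to fix $R$ so that
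\begin{equation}\label{side}
\Psi_i(\xi,s)<0\qquad\text{whenever }(\xi,s)\in\mathcal O\text{ and }\xi_i=R .
\end{equation}

Let $\bar\Psi=\frac1d\sum_i\Psi_i$, and consider the vector field
\[
\Xi=(\Psi_1-\bar\Psi,\dots,\Psi_d-\bar\Psi,\ \sigma\bar\Psi),
\]
which is parallel to the affine hull of $\mathcal O$. Let $\pi$ be the nearest point projection onto $\mathcal O$. By Brouwer's theorem, the map $\zeta\mapsto\pi(\zeta+\Xi(\zeta))$ has a fixed point $\zeta=(\xi,s)$. At this point $\Xi$ lies in the outer normal cone of $\mathcal O$.

By \eqref{bar}, the last component of $\Xi$ points strictly inwards at $s=\delta$ and at $s=1-\delta$. Hence $\delta<s<1-\delta$ and $\bar\Psi=0$. The remaining components then have the form
\[
\Psi_i=c_i-\frac1d\sum_jc_j,
\]
where $c_i\geq0$, and $c_i=0$ unless $\xi_i=R$. If the largest $c_i$ were positive, we would have $\xi_i=R$ and $\Psi_i\geq0$, contrary to \eqref{side}. So all $\Psi_i$ vanish at $\zeta$.
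\end{proof}

\begin{theorem}\label{crit}
If $F$ has property {\rm(P)}, then $K\mapsto\mu_F(K,\cdot)$ is a continuous and proper map from $\CC$ onto the set of non-zero finite Borel measures on $\Sp$.
\end{theorem}

\begin{proof}
Continuity is Lemma \ref{cont}. Suppose that $\mu_F(K_j,\cdot)\to\mu\neq0$ weakly. The masses converge to $|\mu|\in(0,\infty)$, so by (P) all $K_j$ lie in one compact set $\CC_\delta$. A subsequence therefore converges to some $K\in\CC$, and $\mu_F(K,\cdot)=\mu$. This proves properness. Every non-zero finite measure is a weak limit of measures as in Lemma \ref{disc}, so it also proves surjectivity.
\end{proof}

It remains to verify (P) for $T$. The lower bound below combines H\"older's inequality with the estimate \eqref{cone}, as in \cite[Theorem 5.1]{FHX}.

\begin{lemma}\label{isoT}
Let $K\in\CC$ and $s=\gamma_n(K)$. Then
\[
|\mu_T(K,\cdot)|\leq C(n)\sqrt s\quad\text{if }s\leq\tfrac12,\qquad
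|\mu_T(K,\cdot)|\geq\frac{s\,\Phi^{-1}(s)}n\quad\text{if }s>\tfrac12 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{tail} and \eqref{fk}. For the second, the divergence theorem gives
\begin{equation}\label{cone}
\int_{\partial K}\langle x,\nu_K\rangle\,G\,d\HH=\int_K(n-|x|^2)\,d\gamma_n\leq ns .
\end{equation}
By \eqref{half}, $\langle x,\nu_K\rangle\geq\Phi^{-1}(s)>0$. Using \eqref{flux} and the Cauchy--Schwarz inequality, we conclude that
\[
s^2\leq|\mu_T(K,\cdot)|\int_{\partial K}G\,d\HH\leq|\mu_T(K,\cdot)|\,\frac{ns}{\Phi^{-1}(s)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{isoT}, $T$ has property (P). Theorem \ref{crit} shows that the set of solutions is non-empty and compact. The last assertion is Lemma \ref{nec}.
\end{proof}

\section{\bf Existence and uniqueness of solutions for the principal frequency}

Throughout this section $F=\lambda$. The convexity of $\lambda$ under Minkowski addition is known \cite{BL,CFLS}. Its equality case was determined for smooth symmetric bodies in \cite{CFLS}; see also \cite{CQS}. We need the strict inequality on all of $\CC$. We prove it by the infimal convolution method of Colesanti \cite{Co}, applied to the Schr\"odinger form \eqref{schr} of the equation.

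\begin{lemma}\label{strict}
Let $K_0\neq K_1$ belong to $\CC$ and let $0<t<1$. Let $K_t$ be the closure of $(1-t)K_0+tK_1$, and suppose that $K_t\neq\R^n$. Then
\[
\lambda(K_t)<\bar\lambda:=(1-t)\lambda(K_0)+t\lambda(K_1).
\]
\end{lemma}

\begin{proof}
Lemmas \ref{logc} and \ref{cont}, applied to $K_i\cap RB$, show that $u_{K_i}$ is log-concave. Hence $W_i=-\log(\sqrt G\,u_{K_i})$ satisfies $D^2W_i\geq\frac12I$ in $\inte K_i$, and it tends to $\infty$ at $\partial K_i$. It follows that $DW_i$ is a diffeomorphism from $\inte K_i$ onto $\R^n$. Denote its inverse by $x_i(p)$. By \eqref{schr},
\begin{equation}\label{hj}
\Delta W_i-|DW_i|^2+V=\lambda(K_i).
\end{equation}
On $\inte K_t=(1-t)\inte K_0+t\inte K_1$, define
\[
W(x)=\min\big\{(1-t)W_0(x_0)+tW_1(x_1):\ x=(1-t)x_0+tx_1\big\}.
\]
The sublevel sets of $W$ are compact subsets of $\inte K_t$. The minimum is attained at a unique pair, characterized by $DW_0(x_0)=DW_1(x_1)$. Thus $x(p)=(1-t)x_0(p)+tx_1(p)$ is a diffeomorphism from $\R^n$ onto $\inte K_t$, and $DW(x(p))=p$. With $A_i=D^2W_i(x_i(p))$,
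\[
\tfrac12I\leq D^2W(x(p))=\big((1-t)A_0^{-1}+tA_1^{-1}\big)^{-1}\leq(1-t)A_0+tA_1 .
\]
Moreover $(1-t)V(x_0)+tV(x_1)=V(x)+\varrho(x)$, where
\[
\varrho(x(p))=\tfrac14t(1-t)|x_0(p)-x_1(p)|^2 .
\]
Averaging \eqref{hj}, we see that $\psi=e^{-W}$ satisfies $-\Delta\psi+(V+\varrho)\psi\leq\bar\lambda\psi$.

Test this inequality with the compactly supported function $\psi_\eps=(\psi-\eps)_+$. By \eqref{schr},
\[
\int\big(\lambda(K_t)-V\big)\psi_\eps^2\,dx\leq\int|D\psi_\eps|^2dx\leq\int(\bar\lambda-V-\varrho)\,\psi\psi_\eps\,dx .
\]
Since $W$ is strongly convex, $(1+|V|)\psi^2$ is integrable. Letting $\eps\downarrow0$ gives
\[
\int\varrho\,\psi^2dx\leq\big(\bar\lambda-\lambda(K_t)\big)\int\psi^2dx .
\]
The maps $x_0$ and $x_1$ have different images, so the left side is positive.
\end{proof}

\begin{lemma}\label{mink}
Let $K\in\CC$ and $\mu=\mu_\lambda(K,\cdot)$. Then $h_K$ is $\mu$-integrable, and for every $L\in\CC$,
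\begin{equation}\label{min}
\lambda(K)+\int_{\Sp}h_K\,d\mu\leq\lambda(L)+\int_{\Sp}h_L\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $K$ and $L$ are convex bodies, Lemma \ref{strict} and Theorem \ref{had} give
\[
\lambda(L)-\lambda(K)\geq\lim_{t\downarrow0}\frac{\lambda((1-t)K+tL)-\lambda(K)}t=-\int(h_L-h_K)\,d\mu .
\]
For general $K$, put $K^R=K\cap RB$. If $L$ is a convex body and $R\geq r$ are large, then
\[
\lambda(K^R)+\int h_{K^r}\,d\mu_\lambda(K^R,\cdot)\leq\lambda(L)+\int h_L\,d\mu_\lambda(K^R,\cdot),
\]
because $h_{K^r}\leq h_{K^R}$. Let $R\to\infty$, using Lemma \ref{cont}, and then $r\to\infty$, using monotone convergence. This proves \eqref{min} for bounded $L$. As $h_K$ is bounded below, it also proves the integrability of $h_K$. For general $L$, apply the result to $L\cap RB$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check property (P). Let $K\in\CC$, $\mu=\mu_\lambda(K,\cdot)$ and $r=\Phi^{-1}(\gamma_n(K))$. Taking $L=B$ in \eqref{min} and using \eqref{half}, we get
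\[
\lambda(K)+(r-1)|\mu|\leq\lambda(B).
\]
If $r>1$, this gives $|\mu|\leq\lambda(B)/(r-1)$, which tends to $0$ as $\gamma_n(K)\to1$. If $r<0$, then $\gamma_n(K)\leq e^{-r^2/2}$, so $\lambda(K)\geq r^2/4$ by \eqref{fk}. Hence
\[
|\mu|\geq\frac{r^2/4-\lambda(B)}{1-r},
\]
which tends to $\infty$ as $\gamma_n(K)\to0$. By Theorem \ref{crit}, the map $K\mapsto\mu_\lambda(K,\cdot)$ is continuous, proper and surjective.

Suppose that $K\neq L$ and $\mu_\lambda(K,\cdot)=\mu_\lambda(L,\cdot)=\mu$. By Lemma \ref{mink}, both sets minimize
\[
\mathcal J(S)=\lambda(S)+\int h_S\,d\mu
\]
over $\CC$, and the minimum is finite. Let $S$ be the closure of $\frac12(K+L)$. Then $h_S=\frac12(h_K+h_L)$ is finite $\mu$-almost everywhere, so $S\neq\R^n$. Lemma \ref{strict} gives $\mathcal J(S)<\frac12(\mathcal J(K)+\mathcal J(L))$, a contradiction.

The map is therefore a continuous proper bijection between metrizable spaces, and hence a homeomorphism. The assertion on convex bodies is Lemma \ref{nec}.
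\end{proof}

\end{document}
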